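\documentclass[10pt,oneside]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\PD}{\mathbb{PD}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mf}{\mathfrak}
\newcommand{\Ext}{{\textstyle\bigwedge}}

\begin{document}

\title{Capelli operators on multiplicity-free super vector spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected reductive group acting on a complex super vector space whose supersymmetric algebra is multiplicity-free. For every such action we determine the spectral values of the canonical basis of invariant differential operators. This solves a problem posed by Pecher. We also decide for which saturated actions all invariant operators come from the center of the enveloping algebra.
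\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Capelli's identity expresses an invariant differential operator on square matrices by a central element of the enveloping algebra of $\mf{gl}_n$, and thereby computes its eigenvalues. It suggests two questions for any representation $V$ of a connected reductive group $G$ with multiplicity-free symmetric algebra. The \emph{abstract Capelli problem} asks whether the homomorphism
\begin{equation}\label{eqn:center}
\mathcal Z(\mf g)\longrightarrow \PD(V)^G
\end{equation}
from the center of $U(\mf g)$ to the invariant differential operators is surjective. Howe and Umeda~\cite{HU} settled it for irreducible $V$. The \emph{Capelli eigenvalue problem} asks for the spectrum of the canonical basis of $\PD(V)^G$. It led to the interpolation Jack polynomials~\cite{Sa,KS}. It was studied by Benson and Ratcliff~\cite{BR} and solved for all multiplicity-free spaces by Knop~\cite{Kn}.
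\bigskip

Both questions make sense for a super vector space $V=V_0\boxplus V_1$. Now $\PD(V)$ is the Weyl--Clifford algebra, which acts on $P(V)=S(V_0)\otimes\Ext(V_1)$. We call $(G,V)$ \emph{super MF} if
\[
P(V)=\bigoplus_{\lambda\in\Xi}V(\lambda)
\]
with pairwise non-isomorphic irreducible $G$-modules $V(\lambda)$. Then $\PD(V)^G$ has a basis of \emph{Capelli operators} $D_\lambda\in(V(\lambda)\otimes V(\lambda)^*)^G$, and $D_\lambda$ acts on $V(\mu)$ by a scalar $c_\lambda(\mu)$. The super MF spaces with $V_1\neq0$ were classified by Howe~\cite{Ho} and Pecher~\cite{Pe1,Pe2}. As the motivation for his classification, Pecher~\cite[Remark 1.3]{Pe2} poses the problem of finding this basis and the numbers $c_\lambda(\mu)$ for all of them.

We solve this problem. For every super MF space we describe a graph with vertex set $\Xi$ and give an explicit positive rational number for each edge. The value $c_\lambda(\mu)$ is then a sum over the paths from $\lambda$ to $\mu$, as in Knop's formula for even $V$. If $V$ is the odd version of an abelian nilradical, we evaluate this sum: it is a normalized localization of an equivariant Schubert class. We also solve the abstract Capelli problem for all saturated indecomposable super MF spaces with $V_1\ne0$.

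In the even case $\PD(V)^G$ is a polynomial ring, and the theory rests on polynomial interpolation and the little Weyl group. Neither is available for odd $V$. We use instead that, with five exceptions, the exterior algebra of an irreducible odd super MF space is the spin module of a symmetric pair of equal rank, possibly restricted along one step of a Gelfand--Tsetlin chain. Both the spin module and the restriction admit product formulas. The proofs of these formulas do not use the classification, but the assertion that we cover all super MF spaces does.
\bigskip

The eigenvalue problem has also been solved for the actions of Lie superalgebras attached to Jordan superalgebras~\cite{SS,SSS}. These form a different list, although the odd space $\CC^n\otimes\CC^m$ is covered by the super Capelli identities of~\cite{Mo}. That abelian and Heisenberg nilradicals produce multiplicity-free exterior algebras is due to Kostant~\cite{Ko} and Howe~\cite{Ho}; see~\cite{CNP} for a recent treatment of the abelian case by spin modules. Kostant also identified the symbols of the $D_\lambda$ in the abelian case with multiples of Schubert classes. Our handling of subgroups follows Racah's theory of fractional parentage~\cite{Ra}. In particular, our tables for $G_2$ and $S^k\SL_2$ amount to classical data of spectroscopy and are included for completeness.

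Section~\ref{sec:prelim} contains the path formula and the known results that we need. Our theorems are stated in Section~\ref{sec:results}. The two product formulas are proved in Sections~\ref{sec:spin} and~\ref{sec:restriction}. Sections~\ref{sec:two} and~\ref{sec:five} deal with reducible $V$ and with the five exceptions, and Section~\ref{sec:abstract} with the map~\eqref{eqn:center}.

\section{Preliminaries}\label{sec:prelim}

All modules carry Hermitian forms that are invariant under a compact real form. If $A$ is an equivariant map into an irreducible module, then $AA^*=\|A\|^2\cdot1$. We call $A$ a \emph{coisometry} if $AA^*=1$. Norms of multiples of coisometries are multiplicative under composition and tensor products.

Let $z_a$ be multiplication by the $a$th vector of an orthonormal basis of $V$. We give $P(V)$ the Fock form, for which $z_a^*$ is the derivative $\partial_a$. Then
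\[
D_\lambda=\sum_u m(u)m(u)^*,
\]
where $u$ runs through an orthonormal basis of $V(\lambda)$ and $m(u)$ is multiplication by $u$. Write $|\lambda|$ for the degree and $d_\lambda$ for the dimension of $V(\lambda)$, and $P_\lambda$ for the projection onto it. Clearly $c_\lambda(\mu)=\delta_{\lambda\mu}$ if $|\mu|\le|\lambda|$.

We draw an \emph{edge} $\lambda\to\mu$ if $V(\mu)\subseteq V\cdot V(\lambda)$. By multihomogeneity only one irreducible summand $U$ of $V$ contributes to it, and we speak of an edge of $U$. For even $V$ the next lemma goes back to Yan; see~\cite{BR,Kn}.

\begin{lemma}\label{lemm:path}
If $|\mu|=|\lambda|+1$, then $c_\lambda(\mu)$ is the squared norm of the component $V\otimes V(\lambda)\to V(\mu)$ of the multiplication. For $|\mu|-|\lambda|=k\ge0$,
\begin{equation}\label{eqn:path}
c_\lambda(\mu)=\frac1{k!}\sum_{\lambda=\lambda_0\to\lambda_1\to\dots\to\lambda_k=\mu}\ \prod_{i=1}^k c_{\lambda_{i-1}}(\lambda_i).
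\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal E=\sum z_a\partial_a$. Moving $z_a$ past $m(u)$ and $\partial_a$ past $m(u)^*$ produces the same sign twice. Hence
\begin{equation}\label{eqn:lift}
\sum_a z_aD_\lambda\partial_a=(\mathcal E-|\lambda|)D_\lambda .
\end{equation}
In degree $|\lambda|+1$ this says $D_\lambda=\sum z_aP_\lambda\partial_a$, which is the first claim. In general it now gives $(|\mu|-|\lambda|)c_\lambda(\mu)=\sum_{\nu\to\mu}c_\lambda(\nu)c_\nu(\mu)$, and~\eqref{eqn:path} follows by induction.
\end{proof}

So we have to find the values on the edges. Three reductions are available. First, adjoining to $G$ the scalars on each irreducible summand changes neither the $V(\lambda)$ nor the $D_\lambda$. We assume that this has been done, i.e.\ that the action is \emph{saturated}. Second, the values for $(G_1\times G_2,V'\oplus V'')$ are products of those for the two factors, so we may assume $(G,V)$ to be \emph{indecomposable}.

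Third, let $U$ be an odd summand. The isometry $\Ext U^*\simeq\Ext U\otimes\det^{-1}$ interchanges multiplications and derivatives. Therefore replacing $U$ by $U^*$ reverses every edge $\lambda\to\mu$ of $U$, and its new value is
\begin{equation}\label{eqn:dual}
c_\lambda(\mu)\,d_\mu/d_\lambda .
\end{equation}
The other edges are unchanged. Replacing all of $V$ by $V^*$ only changes labels. Since at most one summand in the following list is even, this accounts for all choices of duals.

As in~\cite{Pe2}, we denote a defining representation by the name of its group, and a (half) spin representation of $\Spin_n$ by $\Delta_n$. Groups matter only through their image in $\GL(V)$.

\begin{theorem}[{Howe, Pecher; see \cite[Theorems 2.4 and 3.6]{Pe2}}]\label{thm:list}
Let $(G,V)$ be saturated, indecomposable and super MF, with $V_1\ne0$. Up to dualizing summands, one of the following holds.

{\upshape a)} $V$ is odd and occurs in Table~\ref{tab:spin}.

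{\upshape b)} $V=U\oplus U'$ has two irreducible summands, and the only simple factor acting on both is $\SL_2$.

{\upshape c)} $V=U\oplus\SL_n$, where either $U=\SL_n\otimes\SL_m$, or $U=S^2\SL_n$ and the second summand is odd, or $U=\Ext^2\SL_4$ and the second summand is even.

{\upshape d)} $V=\Sp_4\boxplus\Ext_0^2\Sp_4$.

{\upshape e)} $V$ is odd and equals $G_2$, $S^4\SL_2$, $S^5\SL_2$, $S^6\SL_2$ or $S^3\SL_3$.

In {\upshape b)} and {\upshape c)}, an odd summand occurs in {\upshape a)} or {\upshape e)}, and an even summand is $\SL_n\otimes\SL_m$ $(m\geq1)$, $S^2\SL_n$ or $\SL_2\otimes\Sp_{2n}$ $(n\ge2)$. \hfill$\Box$
\end{theorem}

\begin{table}[ht]
\[
\begin{array}{|l|l|l|l|}\hline
V&\mf s&K&\text{restriction}\\ \hline
\SL_n\otimes\SL_m\ (n,m\ge1)&\mf{sl}_{n+m}&G&\text{none}\\
S^2\SL_n,\ \Ext^2\SL_n,\ \SO_n&\mf{sp}_{2n},\ \mf{so}_{2n},\ \mf{so}_{n+2}&G&\text{none}\\
\Delta_{10},\ E_6&\mf e_6,\ \mf e_7&G&\text{none}\\ \hline
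\Sp_{2n},\ \SL_2\otimes\SO_n&\mf{sp}_{2n+2},\ \mf{so}_{n+4}&G'\times\SL_2&\GL_2\downarrow\GL_1\\
S^3\SL_2,\ \Ext^3_0\Sp_6&\mf g_2,\ \mf f_4&G'\times\SL_2&\GL_2\downarrow\GL_1\\
\Ext^3\SL_6,\ \Delta_{12},\ E_7&\mf e_6,\ \mf e_7,\ \mf e_8&G'\times\SL_2&\GL_2\downarrow\GL_1\\ \hline
\SO_{2m+1}\oplus\SO_{2m+1}&\mf{so}_{2m+5}&G'\times\SL_2\times\SL_2&\GL_2\downarrow\GL_1\text{ twice}\\
\SL_3\otimes\SO_{2m+1}&\mf{so}_{2m+7}&\SO_{2m+1}\times\SL_4&\GL_4\downarrow\GL_3\\
\SL_n\otimes\Sp_4&\mf{sl}_{n+4}&\GL_n\times\Spin_6&\Spin_6\downarrow\Spin_5\\
\Delta_7&\mf{so}_{10}&\GL_1\times\Spin_8&\Spin_8\downarrow\Spin_7\\
\Delta_9&\mf e_6&\GL_1\times\Spin_{10}&\Spin_{10}\downarrow\Spin_9\\ \hline
\end{array}
\]
\caption{Here $G'$ is the derived group of $G$. The last three columns are explained in Section~\ref{sec:results}.}\label{tab:spin}
\end{table}

The values for the three even summands are known~\cite{BR,KS,Kn}. Let $h(\lambda)$ be the product of the hook lengths of a partition $\lambda$, and let $\mu$ arise from $\lambda$ by adding a box in row $j$. For $\SL_n\otimes\SL_m$ the vertices are partitions, and
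\begin{equation}\label{eqn:even1}
c_\lambda(\mu)=h(\mu)/h(\lambda).
\end{equation}
For $S^2\SL_n$ the vertices are the doubled partitions $2\lambda$, and
\begin{equation}\label{eqn:even2}
c_{2\lambda}(2\mu)=t_j\prod_{i\ne j}\frac{t_j-t_i-\frac12}{t_j-t_i},\qquad t_i=\mu_i+\tfrac{n-i}2 .
\end{equation}
For $\SL_2\otimes\Sp_{2n}$ the components are $\omega^kH_\lambda$, where $\omega$ is the quadratic invariant, $\lambda$ has at most two rows, and $H_\lambda$ is harmonic. With $\vartheta=|\lambda|+2n$,
\begin{equation}\label{eqn:even3}
c_{(\lambda,k)}(\mu,k)=\frac{\vartheta+k}{\vartheta}\,\frac{h(\mu)}{h(\lambda)},\qquad
c_{(\mu,k-1)}(\lambda,k)=\frac k\vartheta\,\frac{h(\mu)\dim H_\mu}{h(\lambda)\dim H_\lambda}.
\end{equation}
\bigskip

Finally we recall the Gelfand--Tsetlin formulas. Let $(H,L)$ be $(\GL_n,\GL_{n-1})$ or $(\Spin_{2n},\Spin_{2n-1})$. We write $V_X$ and $V_x$ for the irreducible modules of $H$ and $L$ with highest weights $X-\rho_H$ and $x-\rho_L$. The module $V_x$ occurs in $V_X$, and then only once, if and only if $p=(X,x)$ \emph{interlaces}. This means that all $X_i-x_j$ lie in $\frac12+\mathbb Z$ and
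\[
X_1>x_1>X_2>\dots>x_{n-1}>X_n ,
\]
with $|X_n|$ in place of $X_n$ in the spin case.

Let $\Theta$ be the set of linear forms $X_i-x_j$, resp.\ $X_i\pm x_j$ in the spin case. Given interlacing points $p=(X,x)$ and $p'=(Y,y)$ and $f\in\Theta$, let $[f]$ be the absolute value of the product of all integers between $f(p)$ and $f(p')$. Throughout, $X_\alpha$ means $(X,\alpha^\vee)$. Put
\begin{equation}\label{eqn:r}
r=r(p,p')=\prod_{f\in\Theta}[f]\Bigm/\Bigl(\prod_{\alpha:\,X_\alpha\ne Y_\alpha}X_\alpha\prod_{\beta:\,x_\beta\ne y_\beta}y_\beta\Bigr),
\end{equation}
where $\alpha$ and $\beta$ run through the positive roots of $H$ and $L$.

\begin{prop}[{Gelfand--Tsetlin; see \cite{Go}}]\label{prop:GT}
{\upshape a)} Let $\mf m$ be the orthogonal complement of $\mf l$ in $\mf h$, and let $Y=X$, $y=x\pm e_j$. The component $\mf m\otimes V_x\to V_y$ of the action on $V_X$ has squared norm $r$, resp.\ $r/(x_j+y_j)$ in the spin case, up to a constant that depends only on the form on $\mf h$.

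{\upshape b)} Let $F$ be the vector representation of $H$ or its dual, $v_0\in F$ an $L$-fixed unit vector, and $Y=X\pm e_i$. The component $v_0\otimes V_x\to V_x$ of a coisometry $F\otimes V_X\to V_Y$ has squared norm $r$, resp.\ $r/2$ in the spin case.

{\upshape c)} In the spin case, the component $v_0^\perp\otimes V_x\to V_y$ of this coisometry has squared norm
\[
\frac r{x_j+y_j}\ \text{ if }y=x\pm e_j,\qquad
\frac r2\,\frac{\prod_{k\ne i}X_k^2}{\prod_j(x_j^2-\frac14)}\ \text{ if }y=x,\ x_{n-1}\ne\tfrac12,
\]
and vanishes otherwise. \hfill$\Box$
\end{prop}

\section{Results}\label{sec:results}

Let $\mf s=\mf k\oplus\mf p$ be a symmetric decomposition of a simple Lie algebra such that $\mf k=\operatorname{Lie}K$ has full rank. Let $W$ and $\rho$ be the Weyl group and the half sum of positive roots of $\mf s$. By Parthasarathy~\cite{Pa}, the spin module of $\mf p$ is
\[
\Sigma=\bigoplus_x\Sigma_x ,
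\]
where $x$ runs through the $\mf k$-dominant elements of $W\rho$ and $\Sigma_x$ has highest weight $x-\rho_{\mf k}$. We normalize the Clifford multiplication $\gamma$ by $\gamma(u)\gamma(u)^*+\gamma(u)^*\gamma(u)=\|u\|^2$. Its component $\mf p\otimes\Sigma_x\to\Sigma_y$ vanishes unless $y-x$ is a weight of $\mf p$.

\begin{prop}\label{prop:spin}
If $\tau=y-x$ is a weight of $\mf p$, then this component has squared norm
\[
b(x,y)=\prod_{(\alpha,k)}\frac{y_\alpha+k}{x_\alpha-k}.
\]
The product is over all positive roots $\alpha$ of $\mf k$ and all $k\ge1$ such that $\tau+k\alpha$ is a root.
\end{prop}

\begin{prop}\label{prop:restriction}
Let $E=\Ext^k\CC^n$ if $H=\GL_n$, and let $E$ be a half spin module if $H=\Spin_{2n}$. Let $\Phi:E\otimes V_X\to V_Y$ be a coisometry. Suppose that $p=(X,x)$ and $p'=(Y,y)$ interlace and that $y-x$ is a weight of $L$ on $E$. Then the component $E\otimes V_x\to V_y$ of $\Phi$ has squared norm $r(p,p')$.
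\end{prop}

For $\GL_n$ this is a case of the pattern calculus of Biedenharn and Louck~\cite{BL}. Our proof treats both groups at once.

Each line of Table~\ref{tab:spin} gives, up to coverings, a symmetric pair $(\mf s,\mf k)$ of equal rank with $G\subseteq K$ and $\mf p=V\oplus V^*$. The pairs in the first block are the Hermitian ones, and those in the second block are quaternionic. Thus $P(V)=\Sigma$ up to a character of $G$, and $\gamma$ maps an orthonormal basis of $\mf p$ to the operators $z_a,\partial_a$.

The group $G$ arises by restricting the last factor of $K$ as indicated (the last two, for $\SO_{2m+1}\oplus\SO_{2m+1}$). That factor acts on $\mf p$ through modules $E$ as in Proposition~\ref{prop:restriction}; for $\Delta_7$ we use triality. Modules of $\SL_2$ and $\SL_4$ are extended to $\GL_2$ and $\GL_4$ in such a way that $Y-X$ is a weight of $E=\CC^2$, resp.\ $\Ext^2\CC^4$.

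For partitions such that $\nu/\lambda$ and $\kappa/\mu$ are horizontal strips, put
\[
Q(\lambda,\nu;\mu,\kappa)=\frac{h(\lambda)h(\kappa)}{h(\mu)h(\nu)}\;
r\bigl((\nu+\rho_H,\lambda+\rho_L),(\kappa+\rho_H,\mu+\rho_L)\bigr),
\]
where $(H,L)=(\GL_{N+1},\GL_N)$ for any large $N$. We can now state the main result.

\begin{theorem}\label{thm:main}
In the cases of Theorem~\ref{thm:list}, the vertices and the edge values are as follows. Here $c^U$ denotes the values for a summand $U$ alone.

{\upshape a)} A vertex is a $\mf k$-dominant $x\in W\rho$ together with an interlacing point $p$ for each restriction in Table~\ref{tab:spin}. The first entry of $p$ is the part of $x$ belonging to the restricted factor. There is an edge $(x,p)\to(y,p')$ if the degree rises by one, $y-x$ is a weight of $\mf p$, and $p,p'$ are as in Proposition~\ref{prop:restriction}. Its value is
\[
b(x,y)\prod r(p,p'),
\]
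with one factor $r$ for each restriction.

{\upshape b)} A vertex is a triple $(\lambda,\lambda',J)$. Here $\lambda$ and $\lambda'$ are vertices for $U$ and $U'$ on which the common $\SL_2$ acts with spins $j$ and $l$, and $J\in\{|j-l|,\dots,j+l\}$. If $U$ has spin $e$ and $\mu$ has spin $j'$, the value from $(\lambda,\lambda',J)$ to $(\mu,\lambda',J')$ is
\[
c^U_\lambda(\mu)\,(2j'+1)(2J+1)\begin{Bmatrix}e&j&j'\\ l&J'&J\end{Bmatrix}^2\qquad(|\mu|=|\lambda|+1),
\]
where the braces denote Racah's $6j$-symbol. The same rule applies to $U'$.

{\upshape c)} Let the second summand be even. A vertex is a pair $(\lambda,\nu)$ of partitions, where $\lambda$ is the $\GL_n$-type of a vertex for $U$, and $\nu$ is a $\GL_n$-type such that $\nu/\lambda$ is a horizontal strip. There are two kinds of edges $(\lambda,\nu)\to(\mu,\kappa)$:
\begin{itemize}
\item $\lambda\to\mu$ is an edge and $\kappa/\nu$ is a vertical strip with as many boxes as $\mu/\lambda$. The value is $c^U_\lambda(\mu)\,Q(\lambda,\nu;\mu,\kappa)$.
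\item $\mu=\lambda$ and $\kappa/\nu$ is one box. The value is $Q(\lambda,\nu;\lambda,\kappa)$.
\end{itemize}
If the second summand is odd, the same holds with $\lambda,\nu,\mu,\kappa$ denoting the transposes of the $\GL_n$-types.

{\upshape d)} The vertices and values are given by~\eqref{eqn:sp4-vertices} and~\eqref{eqn:sp4}.

{\upshape e)} The vertices and values are given by the tables in Section~\ref{sec:five}.
\end{theorem}

Together with~\eqref{eqn:path}, \eqref{eqn:dual} and Knop's result for even $V$, this determines $c_\lambda(\mu)$ for every super MF space of a connected reductive group.

For the first block of Table~\ref{tab:spin} the sum over paths can be evaluated. Choose the positive roots of $\mf s$ so that the weights of $V$ are negative. The vertices are the elements $w^{-1}\rho$, where $w$ is minimal in $wW_{\mf k}$, and the degree is the length $\ell(w)$. Fix a reduced word $w=s_{i_1}\cdots s_{i_k}$ and put
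\[
\xi(v,w)=\sum_J\prod_{j\in J}\bigl(\rho,\,s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j}\bigr),
\]
where $J\subseteq\{1,\dots,k\}$ runs through the subwords that are reduced words for $v$.

\begin{theorem}\label{thm:schubert}
For the odd spaces $\SL_n\otimes\SL_m$, $S^2\SL_n$, $\Ext^2\SL_n$, $\SO_n$, $\Delta_{10}$ and $E_6$,
\[
c_v(w)=\xi(v,w)/\xi(v,v).
\]
\end{theorem}

Our last result answers the abstract Capelli problem.

\begin{theorem}\label{thm:abstract}
Let $(G,V)$ be saturated, indecomposable and super MF, with $V_1\ne0$. The map~\eqref{eqn:center} fails to be surjective exactly in the following cases, up to dualizing summands:

{\upshape 1)} $V_0=\SL_2\otimes\Sp_{2n}$ with $n\ge2$;

{\upshape 2)} $V=S^2\SL_n\boxplus\SL_n$ with $n\ge2$;

{\upshape 3)} $V=\SL_4\boxplus\Ext^2\SL_4$;

{\upshape 4)} $V=\Sp_4\boxplus\Ext^2_0\Sp_4$.
\end{theorem}

\begin{example}
For $V=\Delta_7$ we have $\Ext^2V=\mathbf 7+\mathbf{21}$ and $\Ext^3V=\mathbf 8+\mathbf{48}$. Both are irreducible under $\Spin_8$, and $b=3$. For the edge $\mathbf7\to\mathbf8$,
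\[
p=(4,3,1,0;\ \tfrac72,\tfrac32,\tfrac12),\qquad p'=(\tfrac92,\tfrac52,\tfrac32,-\tfrac12;\ 3,2,1).
\]
Hence $r=25920/(120\cdot288)=\frac34$ and $c_{\mathbf7}(\mathbf8)=\frac94$. The relations~\eqref{eqn:down} below give the same value.
\end{example}

\begin{remark}
By~\eqref{eqn:path}, the matrix $(c_\lambda(\mu))$ is the exponential of the matrix of edge values. Its inverse is therefore $((-1)^{|\mu|-|\lambda|}c_\lambda(\mu))$. As in~\cite{Kn}, an invariant operator with eigenvalues $\chi(\lambda)$ thus equals
\[
\sum_\mu\Bigl(\sum_\lambda(-1)^{|\mu|-|\lambda|}\chi(\lambda)\,c_\lambda(\mu)\Bigr)D_\mu .
\]
So Theorem~\ref{thm:main} also yields the structure constants of $\PD(V)^G$ and the expansion of every central element in the Capelli basis.
\end{remark}

\section{Spin modules of symmetric pairs}\label{sec:spin}

\begin{proof}[Proof of Proposition~\ref{prop:spin}]
Let $v_x\in\Sigma_x$ be a highest weight vector of norm one. By~\cite{Pa}, its weight has multiplicity one in $\Sigma$, and it is killed by $\gamma(e_\sigma)$ for every root vector $e_\sigma\in\mf p$ with $(x,\sigma)>0$. We take the $e_\sigma$ of norm one. Since $|x+\tau|=|x|$, we have $x_\tau=-1$. Hence $\gamma(e_\tau)^*v_x=0$, and $\gamma(e_\tau)v_x$ is a unit multiple of $v_y$.

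The weights of $\mf p$ have multiplicity one, so $\mf p\otimes\Sigma_x$ contains exactly one copy of $\Sigma_y$. The projection of $u=e_\tau\otimes v_x$ to this copy is $\Pi u$, where $\Pi$ is the orthogonal projection onto the highest weight vectors. So the required squared norm is $\langle\Pi u,u\rangle^{-1}$.

Let $\alpha_1,\dots,\alpha_N$ be a convex order of the positive roots of $\mf k$, with $\mf{sl}_2$-generators $e_\alpha$ and $f_\alpha=e_\alpha^*$. On vectors of weight $y-\rho_{\mf k}$, the formula of Asherova, Smirnov and Tolstoy~\cite{AST} reads
\[
\Pi=\Pi_{\alpha_1}\cdots\Pi_{\alpha_N},\qquad
\Pi_\alpha=\sum_{k\ge0}\frac{(-1)^k\,f_\alpha^ke_\alpha^k}{k!\,(y_\alpha+1)\cdots(y_\alpha+k)}.
\]
We claim that $\langle\Pi u,u\rangle=\prod_\alpha\langle\Pi_\alpha u,u\rangle$.

Let $M_i\subseteq\Sigma_x$ be generated from $v_x$ by the $f_{\alpha_j}$ with $j\ge i$. The $e_{\alpha_j}$ with $j\le i$ and the $f_{\alpha_j}$ with $j>i$ span a subalgebra. By the PBW theorem it generates $M_{i+1}$ from $v_x$, so $M_{i+1}$ is stable under $e_{\alpha_i}$. By descending induction,
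\[
u'=\Pi_{\alpha_{i+1}}\cdots\Pi_{\alpha_N}u\in\mf p\otimes M_{i+1}.
\]
On the other hand, $\Pi_{\alpha_i}u\in\mf p\otimes\CC[f_{\alpha_i}]v_x$. No positive multiple of $\alpha_i$ is a sum of later roots. Hence only the components in $\mf p\otimes v_x$ contribute to $\langle\Pi_{\alpha_i}u',u\rangle=\langle u',\Pi_{\alpha_i}u\rangle$. These components are multiples of $u$, which proves the claim.

Let $\tau-m'\alpha,\dots,\tau+m\alpha$ be the $\alpha$-string through $\tau$. Then $\|e_\alpha^ku\|^2=\frac{m!\,(m'+k)!}{(m-k)!\,m'!}$ and $y_\alpha=x_\alpha+m'-m$. The Chu--Vandermonde identity gives
\[
\langle\Pi_\alpha u,u\rangle={}_2F_1(-m,m'+1;y_\alpha+1;1)=\prod_{k=1}^m\frac{x_\alpha-k}{y_\alpha+k}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:schubert}]
Here $K=G$, so the edge values are the numbers $b(x,y)$ by Lemma~\ref{lemm:path}. For $x=v^{-1}\rho$ let $I(x)$ be the set of weights $\sigma$ of $V$ with $(x,\sigma)>0$. The roots attached to a reduced word of $v$ form the set $vI(x)$, whence $\xi(v,v)=\prod_{\sigma\in I(x)}(x,\sigma)$.

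Let $v\to v'$ be an edge and $y=v'^{-1}\rho=x+\tau$. Since $y_\tau=1$, the root $\tau$ is simple for the chamber of $y=s_\tau x$, and $I(y)=I(x)\cup\{\tau\}$. We claim that
\begin{equation}\label{eqn:hook}
b(x,y)=\prod_{\sigma\in I(x)}\frac{(y,\sigma)}{(x,\sigma)}=\frac{\xi(v',v')}{(y,\tau)\,\xi(v,v)}.
\end{equation}
As $\sigma+\tau$ is never a root, a factor differs from $1$ only if $\alpha=\sigma-\tau$ is a root. This root of $\mf k$ is positive because $(x,\alpha)>0$. Conversely, if $\alpha>0$ and $\sigma=\tau+\alpha$ is a root, then $\sigma\in I(x)$.

Normalize $(\alpha,\alpha)=2$ and put $t=(\tau,\tau)/2$. The factor of $\sigma$ is then $(y_\alpha+t)/(x_\alpha-t)$. Type $G_2$ does not occur, and $t=\frac12$ would make $\sigma+\tau$ a root. So, with $m$ as above, either $t=m=1$, or $t=m=2$ and $y_\alpha+1=x_\alpha-1$. In both cases we obtain the contribution of $\alpha$ to $b(x,y)$. This proves~\eqref{eqn:hook}.

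By Billey's formula~\cite{Bi}, $\xi(v,w)$ is the restriction of the equivariant Schubert class of $v$ to the fixed point $w$, evaluated at $\rho$. Let $\varpi$ be the fundamental weight defining $\mf k$, so that $g=-(\varpi,\tau)$ is the same for all weights $\tau$ of $V$. The divisor class takes the value $(\rho-w^{-1}\rho,\varpi)=g\,\ell(w)$ at $w$. A reflection $s_\tau$ changes the degree of $x$ by $|x_\tau|$, so the Bruhat covers are exactly our edges. The Chevalley coefficient of an edge is $-(\varpi,\tau^\vee)=g/(y,\tau)$. The equivariant Chevalley formula~\cite{KK} therefore becomes
\[
(\ell(w)-\ell(v))\,\xi(v,w)=\sum_{v\to v'}\xi(v',w)/(y,\tau).
\]
Divide by $\xi(v,v)$, insert~\eqref{eqn:hook} and iterate. The result is the right hand side of~\eqref{eqn:path}.
\end{proof}

\section{Restriction to Gelfand--Tsetlin subgroups}\label{sec:restriction}

We prove Proposition~\ref{prop:restriction}. Write $s=p'-p=(\varepsilon,\delta)$. The coordinates of $s$ take two values, namely $0$ and $1$ for $\GL_n$ and $\pm\frac12$ in the spin case. Let $q_s(p)$ be the squared norm in question, and let $\Omega_s$ be the set of all $p$ such that $p$ and $p+s$ interlace. In the spin case we treat integral and half-integral $X$ separately.

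\begin{lemma}\label{lemm:flat}
The quotient $k_s=q_s(p)/r(p,p+s)$ is constant on $\Omega_s$.
\end{lemma}

\begin{proof}
The set $\Omega_s$ is defined by lower bounds on the successive differences of $X_1,x_1,\dots,X_n$, and in the spin case also on $x_{n-1}+X_n$. Raising coordinates from left to right, and adjusting $X_n$ last, one sees that it is connected by unit steps. So let $p,p+t\in\Omega_s$, where $\pm t$ is a coordinate vector. We may assume that the nonzero entry of $t$ is $+1$ if the corresponding entry of $s$ has the larger of its two values, and $-1$ otherwise. Let $g_t(p)\neq0$ be the squared norm that Proposition~\ref{prop:GT}a), resp.\ b), attaches to the step from $p$ to $p+t$. We claim that
\begin{equation}\label{eqn:square}
q_s(p)\,g_t(p+s)=g_t(p)\,q_s(p+t).
\end{equation}

Suppose $t=(0,\sigma)$. For $A\in\mf m$, $u\in E$ and $v\in V_x$ we have
\[
A\,\Phi(u\otimes v)=\Phi(u\otimes Av)+\Phi(Au\otimes v).
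\]
Project to $V_{x+\delta+\sigma}$. The last term disappears, since $\delta+\sigma$ is not a weight of $E$. Moreover, $\delta+\sigma$ is a sum of a weight of $E$ and a weight of $\mf m$ in only one way. So the left hand side factors through $V_{x+\delta}$ and the remaining term through $V_{x+\sigma}$. Taking norms gives~\eqref{eqn:square}.

Suppose $t=(\sigma,0)$. The weight $\varepsilon+\sigma$ has multiplicity one in $F\otimes E$. Therefore the two composite coisometries $F\otimes E\otimes V_X\to V_{X+\varepsilon+\sigma}$, through $V_{X+\varepsilon}$ and through $V_{X+\sigma}$, agree up to a phase. Their components $v_0\otimes E\otimes V_x\to V_y$ give~\eqref{eqn:square}.

It remains to see that $r(p,p+s)$ satisfies~\eqref{eqn:square} as well. By the choice of sign, each $f\in\Theta$ and each coroot that is changed by both $s$ and $t$ is changed by the same amount $\pm1$. It thus contributes equally to both sides, and so does every form changed by only one of the steps. There is a single exception, the coroot $2x_j$ in the spin case when $t=(0,\pm e_j)$. Together with the factor $x_j+y_j$ of Proposition~\ref{prop:GT}a), it contributes the denominator $(2x_j\pm1)(2x_j\pm2)(2x_j\pm3)$ to both sides.
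\end{proof}

\begin{lemma}
All constants $k_s$ equal $1$.
\end{lemma}

\begin{proof}
The partial trace of the projection $\Phi^*\Phi$ over $E$ is the scalar $\dim V_Y/\dim V_X$. Hence $\sum_\delta q_s(p)\dim V_y=\dim V_x\dim V_Y/\dim V_X$. By Weyl's dimension formula this means
\begin{equation}\label{eqn:marginal}
\sum_\delta k_{(\varepsilon,\delta)}\prod_f[f]\prod_{\beta:\,\delta_\beta=0}x_\beta=\prod_\beta x_\beta\prod_{\alpha:\,\varepsilon_\alpha\ne0}Y_\alpha .
\end{equation}
For $p$ far from the boundary of the interlacing region, all $\delta$ occur and the $f(p)$ have constant signs. So~\eqref{eqn:marginal} is an identity of polynomials.

For $\GL_n$ put $a_i=X_i+\varepsilon_i-\frac12$ and $A_d(T)=\prod_{i:\,\varepsilon_i\ne d}(a_i-T)$ for $d=0,1$. In the spin case put $a_i=2\varepsilon_iX_i+\frac12$ and $A_d(T)=\prod_i(a_i+2dT)$ for $d=\pm\frac12$. Then $\prod_f[f]=\pm\prod_jA_{\delta_j}(x_j)$. Up to sign, the last product in~\eqref{eqn:marginal} is $\prod_{\varepsilon_i>\varepsilon_l}(a_i-a_l)$, resp.\ $\prod_{i<l}(a_i+a_l)$.

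Let $d,d'$ be the two possible values of a coordinate of $s$. For generic $a$ the polynomials $A_d$ and $A_{d'}$ are coprime. The two spaces $A_d\cdot\CC[T]_{<\deg A_{d'}}$ and $A_{d'}\cdot\CC[T]_{<\deg A_d}$ therefore meet only in $0$. As a function of $x_j$, the term of $\delta$ lies in the first space if $\delta_j=d$. (For $\GL_n$, use that $\delta$ has $k$ or $k-1$ entries equal to $1$.) So the terms are linearly independent, and~\eqref{eqn:marginal} determines the nonnegative numbers $k_s$.

In the variables $(a,x)$, the polynomials in~\eqref{eqn:marginal} depend neither on $\varepsilon$ nor on the congruence class of $X$, up to signs and the numbering of the $a_i$. Also, the Weyl group of $L$ permutes the terms and fixes the right hand side, up to signs. Consequently $k_s$ depends only on the Weyl group orbit of $\delta$.

We may therefore take $\varepsilon$ and $\delta$ dominant and $p=(\rho_H,\rho_L)$. Then $\Phi$ is the identity of $E$, so $q_s(p)=1$, and we must check that $r=1$. For $\GL_n$ and $\delta=(1^k,0,\dots)$, the factors $[f]$ are $j-i+1$ for $i\le k<j<n$ and $i-j$ for $j\le k<i\le n$. These are the $y_\beta$ and the $X_\alpha$ in~\eqref{eqn:r}. For $\delta=(1^{k-1},0,\dots)$ they are $j-i+1$ for $i\le k\le j<n$ and $i-j$ for $j<k<i\le n$, which are the $X_\alpha$ and the $y_\beta$. In the spin case they are $[X_i+x_j]=2n-i-j$. Those with $i>j$ are the $X_\alpha$, and those with $i\le j$ are the $y_\beta$.
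\end{proof}

This proves Proposition~\ref{prop:restriction}.

\begin{proof}[Proof of Theorem~\ref{thm:main}a)]
The vertices come from Parthasarathy's decomposition and the branching rule. By multiplicity one, the map $\mf p\otimes\Sigma_x\to\Sigma_y$ is supported on one irreducible summand of $\mf p$, where it is $b(x,y)^{1/2}$ times a tensor product of coisometries for the factors of $K$. Passing to $G$-components multiplies its squared norm by $r(p,p')$ for each restricted factor. If the degree rises by one, only $V\subset\mf p$ contributes. Now apply Lemma~\ref{lemm:path}.
\end{proof}

\section{Representations with two irreducible submodules}\label{sec:two}

Let $V=U\oplus U'$, and let the common factor act on $U$ through a module $E$. Consider an edge $\lambda\to\mu$ for $U$ and a vertex $\lambda'$ for $U'$. Let $B_\lambda,B_\mu,B_{\lambda'}$ be the corresponding modules of the common factor. In cases b) and c) there is, up to a phase, a unique coisometry $\Phi:E\otimes B_\lambda\to B_\mu$. Multiplication by $U$ acts only on the first factor of $P(V)=P(U)\otimes P(U')$. By Lemma~\ref{lemm:path}, the value from $B_\nu\subseteq B_\lambda\otimes B_{\lambda'}$ to $B_\kappa\subseteq B_\mu\otimes B_{\lambda'}$ is therefore
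\begin{equation}\label{eqn:coupling}
c^U_\lambda(\mu)\cdot R,\qquad R=\bigl\|\Phi\otimes1:E\otimes B_\nu\to B_\kappa\bigr\|^2 .
\end{equation}
The number $R$ depends only on these modules of the common factor. For $\SL_2$ it is the square of the recoupling coefficient that defines the $6j$-symbol~\cite{Ra}. This proves Theorem~\ref{thm:main}b).

\begin{proof}[Proof of Theorem~\ref{thm:main}c)]
The vertices come from Pieri's rule. To find $R$ we use the auxiliary space
\[
Z=\CC^n\otimes\CC^{N+1}=Z'\oplus\CC^n,\qquad Z'=\CC^n\otimes\CC^N,
\]
all of which has the parity of the summand $U'=\CC^n$. Let $Z_\nu\subset P(Z)$ be the component of $\GL_{N+1}$-type $\nu$, and define $Z'_\lambda$ likewise. The $\GL_n$-type of $Z_\nu$ is $\nu$ if $Z$ is even and $\nu^t$ if $Z$ is odd. In each case of Theorem~\ref{thm:list}c), $E$ is the $\GL_n$-type of $Z_\pi$ for $\pi=(1)$ or $\pi=(1,1)$.

Let $\mathcal K_\nu=\sum_u u\bar u$, where $u$ runs through an orthonormal basis of $Z_\nu$ and the bar is the order-reversing conjugation into a second set of variables. The entries $M_{ab}=\sum_iz_{ia}\bar z_{ib}$ commute with each other, and
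\[
\sum_\nu\mathcal K_\nu=\exp(\tr M)=\sum_\nu s_\nu(M)/h(\nu),
\]
where $s_\nu$ is the Schur function. Comparing $\GL_{N+1}$-types gives $\mathcal K_\nu=s_\nu(M)/h(\nu)$. The squared norm of the multiplication $Z_\pi\otimes Z_\nu\to Z_\kappa$ is the coefficient of $\mathcal K_\kappa$ in $\mathcal K_\pi\mathcal K_\nu$. It is thus $h(\kappa)/(h(\pi)h(\nu))$ if $\kappa/\nu$ is a vertical strip of size $|\pi|$, and zero otherwise.

The $\GL_n\times\GL_N$-components of $P(Z)$ are labelled by pairs $(\lambda,\nu)$. We compute the squared norm of multiplication by $Z'_\pi$ from $(\lambda,\nu)$ to $(\mu,\kappa)$ in two ways: by restriction from $\GL_{N+1}$, using Proposition~\ref{prop:restriction}, and from $P(Z)=P(Z')\otimes P(\CC^n)$. This gives
\[
\frac{h(\kappa)}{h(\pi)h(\nu)}\,r=\frac{h(\mu)}{h(\pi)h(\lambda)}\,R,
\]
that is, $R=Q(\lambda,\nu;\mu,\kappa)$.

The value of an edge of $U'$ depends only on the module $B_\lambda\otimes P(\CC^n)$, so it too can be computed in $P(Z)$. The first computation, with $\pi=(1)$ and $\mu=\lambda$, gives $r\,h(\kappa)/h(\nu)=Q(\lambda,\nu;\lambda,\kappa)$.
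\end{proof}

Now let $V=\CC^4\boxplus\CC^5$ be the space of case d). Let $P^{(k|l)}$ be the part of even degree $k$ and odd degree $l$. Its $\Sp_4$-types are (cf.~\cite[Section 5]{Pe2})
\begin{equation}\label{eqn:sp4-vertices}
\begin{array}{ll}
\langle k\rangle& (l=0,5),\\
\langle k+1,1\rangle,\ \langle k\rangle,\ \langle k-1,1\rangle&(l=1,4),\\
\langle k+2\rangle,\ \langle k+1,1\rangle,\ \langle k,2\rangle,\ \langle k\rangle,\ \langle k-1,1\rangle,\ \langle k-2\rangle&(l=2,3).
\end{array}
\end{equation}
Terms that are not partitions are omitted, and for $k=0$ only the first term of each line is kept.

We compare $V$ with $\tilde V=\SL_4\boxplus\Ext^2\SL_4=V\oplus\CC\theta$, which belongs to case c). Fix $\Sp_4$-types $\sigma,\tau$, a degree $k$, and $(i,j)=(1,0)$ or $(0,1)$. Put
\[
w_l=\dim\tau\cdot\sum\tilde c\cdot q .
\]
The sum is over the edges of $\tilde V$ from $P^{(k|l)}(\tilde V)$ to $P^{(k+i|l+j)}(\tilde V)$ whose source contains $\sigma$ and whose target contains $\tau$, and $\tilde c$ is the value of the edge. The factor $q$ belongs to $\Spin_6\downarrow\Spin_5$. It is given by Proposition~\ref{prop:restriction} if $i=1$ (it is zero unless $\tau-\sigma$ is a weight of $\CC^4$), and by the sum of the numbers in Proposition~\ref{prop:GT}b), c) if $j=1$. Let $e_l=\dim\sigma$ if $j=1$ and $\sigma=\tau$ occurs in $P^{(k|l)}(V)$, and $e_l=0$ otherwise.

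\begin{lemma}
The value from $\sigma\subset P^{(k|l)}(V)$ to $\tau\subset P^{(k+i|l+j)}(V)$ is
\begin{equation}\label{eqn:sp4}
c_l=\frac1{\dim\tau}\sum_{m=0}^l(-1)^{l-m}(w_m-e_m).
\end{equation}
\end{lemma}

\begin{proof}
The number $w_l$ is the squared Hilbert--Schmidt norm of multiplication by $\tilde V$ between the $\sigma$- and the $\tau$-isotypic part in the given degrees. This norm is additive over orthogonal decompositions, and
\[
P^{(k|l)}(\tilde V)=P^{(k|l)}(V)\oplus\theta\,P^{(k|l-1)}(V).
\]
Multiplication by $V$ contributes $(c_l+c_{l-1})\dim\tau$, where absent terms are zero. Multiplication by $\theta$ contributes $e_l$. Solving for $c_l$ gives~\eqref{eqn:sp4}.
\end{proof}

\section{The five exceptional representations}\label{sec:five}

Let $V$ be odd and irreducible of dimension $N$. Let $C$ be the Casimir operator of $G'$, with eigenvalues $C(\lambda)$ and $C(V)$.

\begin{lemma}
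For $|\mu|=k$ we have
\begin{equation}\label{eqn:down}
\sum_{\lambda\to\mu}c_\lambda(\mu)=k,\qquad\sum_{\lambda\to\mu}c_\lambda(\mu)C(\lambda)=(k-2)C(\mu)+kC(V).
\end{equation}
For $|\lambda|=N-k$ we have
\begin{equation}\label{eqn:up}
\sum_{\lambda\to\mu}\frac{d_\mu}{d_\lambda}c_\lambda(\mu)=k,\qquad\sum_{\lambda\to\mu}\frac{d_\mu}{d_\lambda}c_\lambda(\mu)C(\mu)=(k-2)C(\lambda)+kC(V).
\end{equation}
\end{lemma}

\begin{proof}
The first equation says $\sum z_a\partial_a=\mathcal E$. The operator $C-C(V)\mathcal E$ is a combination of the $D_\nu$ with $|\nu|=2$. Hence~\eqref{eqn:lift} gives $\sum z_aC\partial_a=(\mathcal E-2)C+C(V)\mathcal E$, which is the second equation. By~\eqref{eqn:dual}, equations~\eqref{eqn:up} are~\eqref{eqn:down} for $V^*$.
\end{proof}

In particular, edges ending in degree $1$ or $2$ have value $1$ or $2$. Let $\hat\lambda$ be the component of degree $N-|\lambda|$ that is dual to $\lambda$ under $G'$. By~\eqref{eqn:dual},
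\begin{equation}\label{eqn:hodge}
d_\lambda\,c_{\hat\mu}(\hat\lambda)=d_\mu\,c_\lambda(\mu)\qquad\text{for }|\mu|=|\lambda|+1 .
\end{equation}
So it suffices to list the edges ending in degrees $3\le k\le(N+1)/2$.

In each table below, the rows are all components $\mu$ of $\Ext^kV$, the columns are all components $\lambda$ of $\Ext^{k-1}V$, and the entry is $c_\lambda(\mu)$. An empty entry means that $V(\mu)$ does not occur in $V\otimes V(\lambda)$. The values of $C$ within each degree used below are distinct, except in degree $5$ for $S^3\SL_3$, where the coincidences do not affect the columns we solve. So a row with at most two unknown entries is determined by~\eqref{eqn:down}, and such a column by~\eqref{eqn:up}. We indicate an order in which this yields all entries.
\bigskip

For $S^4\SL_2$ and $S^5\SL_2$ we label by spins, so that $C(j)=j(j+1)$. In the second table one starts with column $0$. Everything else is solved by rows.
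\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|cc|}\hline
S^4,\ k=3&1&3\\ \hline
1&\frac85&\frac75\\
3&\frac35&\frac{12}5\\ \hline
\end{array}
\qquad
\begin{array}{|c|ccc|}\hline
S^5,\ k=3&0&2&4\\ \hline
3/2&&\frac{15}7&\frac67\\
5/2&\frac23&\frac56&\frac32\\
9/2&&\frac9{14}&\frac{33}{14}\\ \hline
\end{array}
\]

For $G_2$ we label by the dimensions $1,7,14,27$, on which $C=0,6,12,14$. For $k=4$ one starts with column $1$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|cc|}\hline
k=3&7&14\\ \hline
1&3&\\
7&2&1\\
27&\frac23&\frac73\\ \hline
\end{array}
\qquad
\begin{array}{|c|ccc|}\hline
k=4&1&7&27\\ \hline
1&&4&\\
7&\frac47&\frac32&\frac{27}{14}\\
27&&\frac12&\frac72\\ \hline
\end{array}
\]

The module $S^6\SL_2$ is the restriction of $G_2$ to the principal $\SL_2$. The modules $7$, $14$ and $27$ contain the spins $\{3\}$, $\{1,5\}$ and $\{2,4,6\}$. The Capelli operators for the spins $0$ and $3$ are thus those of $G_2$, which gives these columns. For $k=3$ we then solve by rows. For $k=4$ we solve rows $2$ and $6$, apply~\eqref{eqn:hodge}, and finish with row $4$.
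\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|ccc|}\hline
k=3&1&3&5\\ \hline
0&&3&\\
2&\frac97&\frac23&\frac{22}{21}\\
3&\frac3{14}&2&\frac{11}{14}\\
4&\frac{11}{14}&\frac23&\frac{65}{42}\\
6&&\frac23&\frac73\\ \hline
\end{array}
\qquad
\begin{array}{|c|ccccc|}\hline
k=4&0&2&3&4&6\\ \hline
0&&&4&&\\
2&&\frac87&\frac12&\frac{33}{14}&\\
3&\frac47&\frac5{14}&\frac32&\frac9{14}&\frac{13}{14}\\
4&&\frac{55}{42}&\frac12&\frac{125}{154}&\frac{91}{66}\\
6&&&\frac12&\frac{21}{22}&\frac{28}{11}\\ \hline
\end{array}
\]

For $S^3\SL_3$ we label by partitions. In degree $k$ we may take for $C(\lambda)$ the sum of the contents of $\lambda$ minus $\frac32k(k-3)$. For $k=3$ we solve by rows. For $k=4$ we solve columns $333$ and $711$ and then the rows. For $k=5$ the order is: row $744$, column $633$, row $663$, column $66$, rows $762$ and $861$, column $831$, rows $942$ and $843$.
\[
\renewcommand{\arraystretch}{1.25}
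\begin{array}{|c|cc|}\hline
k=3&51&33\\ \hline
711&3&\\
63&\frac52&\frac12\\
531&\frac43&\frac53\\
333&&3\\ \hline
\end{array}
\qquad
\begin{array}{|c|cccc|}\hline
k=4&711&63&531&333\\ \hline
831&\frac{28}{15}&\frac{40}{21}&\frac8{35}&\\
741&\frac7{10}&\frac{15}7&\frac{81}{70}&\\
66&&4&&\\
642&&\frac87&\frac{20}7&\\
633&&\frac{48}{35}&\frac{27}{14}&\frac7{10}\\ \hline
\end{array}
\]
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|ccccc|}\hline
k=5&831&741&66&642&633\\ \hline
942&\frac72&\frac87&&\frac5{14}&\\
861&2&\frac43&\frac53&&\\
843&\frac{81}{70}&\frac{72}{35}&&\frac9{14}&\frac87\\
762&&\frac{20}7&\frac35&\frac{54}{35}&\\
744&&\frac87&&\frac{27}7&\\
663&&&\frac65&\frac95&2\\ \hline
\end{array}
\]
This completes the proof of Theorem~\ref{thm:main}.

\section{The abstract Capelli problem}\label{sec:abstract}

Let $\mathcal Z$ be the image of~\eqref{eqn:center}. The isometry used for~\eqref{eqn:dual} identifies the algebras $\PD(V)$ and changes the action of $\mf g$ only by a character. So we may ignore duals. By~\cite[Theorem 3.6]{Pe2}, every space outside the cases 1)--4) of Theorem~\ref{thm:abstract} occurs in the next lemma. The two lemmas of this section therefore prove that theorem.

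\begin{lemma}
We have $\mathcal Z=\PD(V)^G$ for the following super MF spaces:

{\upshape i)} $V$ is purely odd;

{\upshape ii)} $V=\SL_n\otimes\SL_m\oplus\SL_n$, with any parities;

{\upshape iii)} $V_0=\SL_2\otimes\SL_n$ with $n\ge1$, and $V_1$ is $S^2\SL_2$, $\SL_2\otimes\SL_m$ or $\SL_2\otimes\SO_{2m+1}$.
\end{lemma}

\begin{proof}
i) The finitely many $V(\lambda)$ have distinct central characters, so $\mathcal Z$ contains all $P_\lambda$.

ii) We may take $G=\GL_n\times\GL_m\times\GL_1$ and pass to symbols in $P(V\oplus V^*)$. Let $M$ and $vv^*$ be the $n\times n$ matrices of symbols of $\mf{gl}_n$ acting on the two summands. By the first fundamental theorem, the invariants are generated by the $\tr M^k$ and the $v^*M^kv$. The Gelfand invariants of $\mf{gl}_m$ have symbols $\pm\tr M^k$. Those of $\mf{gl}_n$ have symbols
\[
\tr(M+vv^*)^k=\tr M^k\pm k\,v^*M^{k-1}v+\text{a polynomial in the }v^*M^jv,\ j<k-1.
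\]
By induction, all generators are symbols of elements of $\mathcal Z$.

iii) Write $G=\GL_n\times\SL_2\times G_1$, where $G_1$ includes the scalars on $V_1$. The components of $\Ext V_1$ have pairwise different $G_1$-types; for $\SO_{2m+1}$ see the proof of~\cite[Lemma 4.3]{Pe2}. So the projections onto them lie in $\mathcal Z$, and
\[
\PD(V)^G=\bigoplus\bigl(\PD(V_0)^{\GL_n}\otimes\End S^s\CC^2\bigr)^{\SL_2},
\]
with one summand for each component. By the first fundamental theorem, a summand is a quotient of $(U(\mf{gl}_2)\otimes\End S^s\CC^2)^{\SL_2}$. The harmonics in $U(\mf{sl}_2)$ contain each integral spin once, and $\End S^s\CC^2$ contains each of the spins $0,\dots,s$ once. Hence the powers $C^0,\dots,C^s$ of the diagonal Casimir element form a basis of this algebra over $\mathcal Z(\mf{gl}_2)$. Finally, $\mathcal Z(\mf{gl}_2)$ and $\mathcal Z(\mf{gl}_n)$ have the same image in $\PD(V_0)$ by~\cite{HU}.
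\end{proof}

\begin{lemma}
In the cases {\upshape 1)--4)} of Theorem~\ref{thm:abstract} we have $\mathcal Z\ne\PD(V)^G$.
\end{lemma}

\begin{proof}
The eigenvalue of an element of $\mathcal Z$ is a Weyl group invariant polynomial in the $\rho$-shifted highest weight. In each case we give an invariant operator whose eigenvalue is polynomial on certain families of components, but takes different values at conjugate points of their Zariski closures.

1) Let $\SL_2$ act on $V_1$ with highest weight $s\ge1$. In $\omega^kH_{(a,b)}\otimes V_1$ take the component with $\SL_2$-weight $a-b+s$. Put $u=a-b+1$ and $v=a+b+2n-1$. The triples consisting of $u$, $v$ and the even degree are Zariski dense in $\CC^3$. The shifted weight is $(\frac{v+u}2,\frac{v-u}2,n-2,\dots,1)$ for $\Sp_{2n}$ and $u+s$ for $\SL_2$. So $(u,v)=(t,-2s-t)$ and $(-2s-t,t)$ give conjugate points. The Casimir operator of $\SL_2$ acting on $V_0$ alone has eigenvalue proportional to $u^2-1$, which separates them for generic $t$.

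2) The components of odd degree $1$ and $\GL_n$-type $2\lambda+e_1$ have shifted weights $X$ that are Zariski dense in $\CC^n$. The Casimir operator of $\GL_n$ acting on $V_0$ alone has eigenvalue $|X-e_1|^2-|\rho|^2$, which is not symmetric in $X$.

3) The $\GL_4$-types of $\Ext^3V_1$ are $(3,1,1,1)$ and $(2,2,2,0)$. The projection onto the first has eigenvalue $1$ on $(k+3,1,1,1)$ and $0$ on $(k,2,2,2)$ in $P^{(k|3)}$. Adding $(3,2,1,0)$ and setting $k=-2$ gives the conjugate points $(4,3,2,1)$ and $(1,4,3,2)$.

4) As an $\Sp_4$-module, $\Ext^2V_1\simeq S^2\CC^4$. So the diagonal Casimir operator of $\GL_4$ on $S(\CC^4)\otimes S^2\CC^4$, extended by zero, lies in $\PD(V)^G$. The components $\langle k+2\rangle$ and $\langle k-2\rangle$ of $P^{(k|2)}$ lie in the $\GL_4$-types $(k+2)$ and $(k,2)$, whose Casimir values differ by $4k+4$. Their shifted $\Sp_4$-weights are $(k+4,1)$ and $(k,1)$. At $k=-2$ these are conjugate, while $4k+4\ne0$.
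\end{proof}

\end{document}
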